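# A short proof of linear-time rectilinear planarity testing for independent-parallel SP-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didimo, Kaufmann, Liotta and Ortali proved that rectilinear planarity of independent-parallel series-parallel graphs can be tested in linear time, over all planar embeddings. Their proof rests on a long case analysis of spirality sets. We replace it with one half-page lemma about sets of integers. The main step unwinds a parallel composition by moving its leftmost branch to the far right. We also recover their classification of spirality sets and improve their spirality lower bound from Ω(log n) to Ω(√n).

## 1. Introduction

A *rectilinear drawing* is a planar drawing in which every edge is one horizontal or vertical segment. A graph that has one is *rectilinear planar*. An *SP-graph* is a biconnected series-parallel graph. It is *independent-parallel* if no two P-nodes of its decomposition tree, recalled below, share a pole.

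**Theorem 1** ([1, Theorem 3]). *Whether an n-vertex independent-parallel SP-graph is rectilinear planar can be decided in O(n) time. Neither the embedding nor the outer face is prescribed. A drawing, if one exists, can be found in the same time.*

### Previous work

Rectilinear planarity testing is NP-complete in general [5]. Di Battista, Liotta and Vargiu [4] introduced spirality and used it to give a polynomial algorithm for SP-graphs. Zhou and Nishizeki [6] achieved linear time for series-parallel graphs of maximum degree three.

Theorem 1 is due to Didimo, Kaufmann, Liotta and Ortali [1]. Their journal paper [2] follows the same plan and extends the theorem to graphs whose blocks are independent-parallel, an extension not treated here. It also gives an O(n²) algorithm for all partial 2-trees. I know of no other proof of Theorem 1.

Recently Ortali [3] gave an algorithm for SP-graphs with k vertices of degree four that runs in time 2^{O(k)}·n. This does not imply Theorem 1, where k can be linear in n.

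### What is new

The proof in [1] first classifies the spirality sets (Lemmas 4–6 there; Lemma 4 alone has more than thirty cases). It then develops a separate constant-time procedure for each kind of node (Lemmas 7–12), including arguments that identify the best order of the branches.

The contribution here is a short proof of one closure property, Lemma 2, which makes both stages unnecessary. The property is a weak form of the classification in [1], but it supports its own induction. Parallel compositions of two and of three branches are handled together, in two cases. Exchanges of branches already occur in [1] for particular small spiralities. We use one cyclic move for all spiralities s ≥ 2.

The remaining ingredients are known, and we include their proofs:

- The composition rules in Section 3 are from [4].
- Storing sets as progressions of step two, and changing the root by prefix and suffix sums, are as in [3].
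- Reusing values between roots goes back to [7].

Sections 2–4 prove Theorem 1. Section 5 is not needed for it. That section recovers the classification and proves the Ω(√n) bound, which to my knowledge is new.

### The two results we assume

**Decomposition** [8, 9]. The tree T of triconnected components of an SP-graph G can be computed in linear time. Each node has a *skeleton*, and the skeletons have total size O(n). The skeleton of an *S-node* is a cycle of length at least three. The skeleton of a *P-node* is a bundle of at least three edges between two *poles*. Adjacent nodes have different types. We omit the Q-nodes.

Each edge of G occurs in exactly one skeleton, as a *real* edge. The other skeleton edges are *virtual*. Each edge of T pairs two virtual edges with the same ends. Gluing the skeletons along these pairs and deleting the virtual edges gives G.

**Tamassia's theorem** [10]. In a biconnected plane graph, give every corner an angle of 90°, 180° or 270°, so that the angles at each vertex sum to 360°. Give these angles *weights* 1, 0 and −1, respectively. The weight of a face is the sum of the weights of its corners. A rectilinear drawing with this embedding and these angles exists if and only if every inner face has weight 4 and the outer face has weight −4. It can then be found in linear time.

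## 2. The key lemma

We write [p,q] for an interval of integers and A+B for {a+b : a∈A, b∈B}.

A *pattern for* an integer s is either

- the triple (s+2, s, s−2), or
- a pair (s+a, s−b) with a,b ∈ {0,1,2} and a+b ≥ 2.

For k ∈ {2,3}, let P(A₁,…,Aₖ) be the set of integers s such that, after some reordering of the Aᵢ, there is a pattern (x₁,…,xₖ) for s with xᵢ ∈ Aᵢ for all i. Section 3 shows that + and P describe series and parallel composition.

A finite set A = −A of integers is *solid* if s ∈ A and s ≥ 2 imply s−2 ∈ A. Equivalently, A is a union, possibly empty, of sets

I(m) = {−m, −m+2, …, m}, with m ≥ 0.

A set is *tame* if it is solid or equals

E = {−2, −1, 1, 2}.

Every tame set A has the following two properties, both immediate from the definition.

**(F1)** If x ∈ A, |y| ≤ x, y ≡ x (mod 2) and (x,y) ≠ (2,0), then y ∈ A.

**(F2)** If A has maximum m, then A+{0,1} = [−m, m+1].

**Lemma 2.** *Applied to tame sets, the operations + and P yield tame sets.*

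*Proof.* **Sums.** A sum of solid sets is solid, since I(m)+I(m′) = I(m+m′). It remains to consider A+E with A tame. If A is ∅ or {0}, the sum is ∅ or E. Otherwise m = max A ≥ 1, and (F2) gives

A+E = [−m−2, m−1] ∪ [−m+1, m+2] = [−m−2, m+2],

which is solid.

**The operation P.** Let R = P(A₁,…,Aₖ). This set is finite. It is symmetric, because reversing and negating a pattern for s gives a pattern for −s.

Let s ∈ R with s ≥ 2. It suffices to show that s−2 ∈ R or R = E. Take a pattern (x₁,…,xₖ) for s, with the sets ordered so that xᵢ ∈ Aᵢ.

*Case 1: x₁ is s or s+2.* We have |s−4| ≤ s ≤ x₁, and x₁ ≥ 4 if s−4 = 0. So (F1) gives s−4 ∈ A₁. Move A₁ to the end of the order and consider

(x₂, …, xₖ, s−4).

This is either (s, s−2, s−4), or a pair (x₂, s−4) with s−2 ≤ x₂ ≤ s. Both are patterns for s−2, so s−2 ∈ R.

*Case 2: x₁ = s+1.* Then k = 2, and (F1) gives s−1 ∈ A₁. Let m = max A₂, so that m ≥ x₂ ≥ s−2 ≥ 0.

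If m ≥ 1, then s−3 ∈ [−m, m+1]. By (F2), A₂ contains s−3 or s−4. Both (s−1, s−3) and (s−1, s−4) are patterns for s−2, so s−2 ∈ R.

If m = 0, then s = 2 and the pattern is (3,0). This is also a pattern for 1, so E ⊆ R. Since A₂ = {0}, we also have R ⊆ [−2,2]. Hence R = E or s−2 = 0 ∈ R. ∎

## 3. From drawings to sets

A *strand* is a graph with two terminals of degree one, a source and a sink, built by the following rules.

- A path with one or two edges is a strand.
- *Series composition.* Given strands X and Y, identify the sink of X with the source of Y. Then suppress this vertex, merging its two edges into one.
- *Parallel composition.* Given two or three strands, the *branches*, identify their sources into a vertex u and their sinks into a vertex v. Attach a new source to u and a new sink to v by pendant edges.

The *closure* of a strand is obtained by identifying its two terminals and suppressing the resulting vertex.

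A *shape* of a strand is a plane embedding with both terminals on the outer face, together with an angle of 90°, 180° or 270° at each corner of each non-terminal vertex. The angles at each such vertex must sum to 360°, and every inner face must have weight 4.

The terminals split the outer boundary into a left and a right *side*, as seen when travelling from source to sink. The *spirality* of the shape is the total weight of the outer corners on the right side. This is the number of right turns minus the number of left turns along that side. Let Σ(X) be the set of spiralities of all shapes of X.

**Lemma 3** (the rules of [4]). *The paths with one and two edges have the sets {0} and {−1,0,1}. The series composition of X and Y has the set Σ(X)+Σ(Y). The parallel composition of X₁,…,Xₖ has the set P(Σ(X₁),…,Σ(Xₖ)). In every shape, the two sides have opposite weights.*

*Proof.* We use induction. The claims for paths are immediate. A shape of a series composition is a pair of shapes of its parts, with corresponding sides concatenated, so the weights add.

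A shape of a parallel composition consists of a left-to-right order of the branches, say X₁,…,Xₖ, a shape of each Xᵢ, and angles at u and v. The only further condition is that the k−1 faces between consecutive branches have weight 4.

Let xᵢ be the spirality of Xᵢ. Encode a left turn, no turn and a right turn by −1, 0 and 1. Let tᵢ be the turn at u from the pendant edge into Xᵢ, and let t′ᵢ be the turn at v from Xᵢ into the pendant edge. Choosing the angles at u and v amounts to choosing two strictly increasing sequences t and t′ in {−1,0,1}.

Put sᵢ = tᵢ+xᵢ+t′ᵢ. The face between Xᵢ and Xᵢ₊₁ has weight

xᵢ − xᵢ₊₁ + (2+tᵢ−tᵢ₊₁) + (2+t′ᵢ−t′ᵢ₊₁) = 4 + sᵢ − sᵢ₊₁.

So the condition is that all sᵢ have a common value s. The right side then has weight sₖ = s, and the left side has weight −s₁ = −s.

Finally, the possible tuples with xᵢ = s−tᵢ−t′ᵢ are exactly the patterns for s. For k = 3, we must have t = t′ = (−1,0,1). For k = 2, each of (−t₁,t₂) and (−t′₁,t′₂) is one of (1,0), (0,1), (1,1). Their sum ranges over all (a,b) ∈ {0,1,2}² with a+b ≥ 2. ∎

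By Lemmas 2 and 3, **every set Σ(X) is tame**. The rules also show that Σ(X) does not depend on which terminal is the source.

**Lemma 4.** *Let a biconnected graph G be the closure of a strand X, and let e be the merged edge. Then G has a rectilinear drawing with e on the outer face if and only if 4 ∈ Σ(X).*

*Proof.* Given such a drawing, cut e. The two faces at e have weights 4 and −4, and their boundaries become the two sides of a shape of X. Since Σ(X) is symmetric, it contains 4.

Conversely, take a shape of spirality 4 and join its terminals so that the right side bounds a new inner face. All inner faces now have weight 4, and the outer face has weight −4. Tamassia's theorem gives the drawing. ∎

## 4. Proof of Theorem 1

Reject G if it has parallel edges or a vertex of degree greater than four. Otherwise compute T. Each P-node has three or four skeleton edges, since each of them accounts for at least one edge of G at a pole.

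**Decomposing G into strands.** Since G is independent-parallel, the virtual edges on the cycle of an S-node are pairwise vertex-disjoint. Define the *items* of an S-node to be these virtual edges together with the cycle vertices that lie on none of them. Around the cycle, items alternate with real edges. The *items* of a P-node are its skeleton edges.

For each ordered pair (μ,ν) of adjacent nodes, we define a strand X(μ,ν) recursively. Represent the items of μ by strands as follows:

- a vertex by a two-edge path;
- a real edge by a one-edge path;
- the virtual edge leading to a neighbour λ by X(λ,μ).

Then X(μ,ν) is the composition of all items of μ except the one leading to ν. The composition is in parallel if μ is a P-node, and in series around the cycle if μ is an S-node.

By induction, X(μ,ν) is the subgraph formed by the real edges on μ's side of the tree edge μν, with a pendant edge added at each pole if μ is a P-node. Indeed, at an S-node the end edges of the item strands become exactly the real edges that alternate with the items.

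In the same way, if e is a real edge of an S-node μ, then G is the closure of the series composition of *all* items of μ, starting just after e. The merged edge is e. Let W(μ) be the sum of the spirality sets of all these items.

The real edges of P-nodes form a matching, because G is simple and no two P-nodes share a pole. Hence every cycle of G, and in particular every possible outer boundary, contains a real edge of an S-node. Lemmas 3 and 4 now give the test:

> G is rectilinear planar if and only if 4 ∈ W(μ) for some S-node μ.

**O(n) set operations suffice.** Root T anywhere. In a bottom-up pass, compute Σ(X(μ,ν)) for every node μ with parent ν. In a top-down pass, compute it for every node μ and each child ν. When the second pass reaches μ, the sets of all items of μ are known.

A P-node needs at most four applications of P. At an S-node with d items, the first pass uses O(d) additions. In the second pass, compute all prefix sums and suffix sums of the d sets. This gives W(μ), and each sum that omits one item is a prefix sum plus a suffix sum. So the S-node needs O(d) additions, and the total over T is O(n) operations.

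**Each operation takes O(1) time.** A *run* is a set {p, p+2, …, q}, stored by its two ends. Store each set as the list of its maximal runs. By Lemma 2, all sets computed above are tame, so each has at most three maximal runs. A solid set has at most one of each parity, and E = {−2} ∪ {−1,1} ∪ {2}.

A translate of a run is a run, as is a sum of two runs. An intersection of runs is a run or empty. By definition, P(A₁,…,Aₖ) is a union of O(1) intersections of translates of the Aᵢ. Therefore both + and P produce, in constant time, a list of O(1) runs whose union is the result. Sorting and merging this list into maximal runs also takes constant time. All integers involved are O(n) in absolute value. The test thus takes O(n) time.

**Finding a drawing.** Start from 4 ∈ W(μ) and trace the computation backwards. For a target s ∈ A+B, choose a ∈ A ∩ (s−B) and continue with the targets a and s−a. For a target s ∈ P(A₁,…,Aₖ), try the O(1) orders and turn sequences from the proof of Lemma 3. Each step takes constant time. This yields a shape of spirality 4. Closing it as in Lemma 4 and applying Tamassia's theorem gives a drawing in O(n) time. ∎

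## 5. Two further results

### The classification of spirality sets

A component in the sense of [1] becomes a strand when a pendant edge is added at each pole that has degree greater than one in the component. These pendant edges end at the "alias vertices" of [1], and the two notions of spirality agree. Taking non-negative parts in the next statement gives the six forms in [1, Theorem 2].

**Proposition 5.** *Every nonempty set Σ(X) is I(m), [−m,m] or E, for some m ≥ 0.*

*Proof.* Call a set *mixed* if it contains both parities. Since Σ(X) is tame, it suffices to show that if Σ(X) is mixed with maximum m, then it contains m−1. This is clear for m ≤ 2. So let m ≥ 3 and use induction on X.

In a mixed sum, some summand is mixed. Write m as the sum of the two maxima, and lower the term from that summand by one.

For two parallel branches, take a pattern (m+a, m−b) that realizes m. We have b = 2, since otherwise the same pair would be a pattern for m+1. By (F1), we may replace a = 2 with a = 0. With a ≤ 1, the pair is also a pattern for m−1.

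For three parallel branches, order their sets so that m+2 ∈ A₁, m ∈ A₂ and m−2 ∈ A₃. All entries of a triple pattern for s have the parity of s, so every Aᵢ is mixed. By induction, each Aᵢ is a symmetric interval or E. Since m ≥ 3, both A₁ and A₂ are intervals. Now A₃ contains one of m−1 and m−3, A₂ contains both, and A₁ contains m+1. This gives a pattern for m−1. ∎

### A stronger lower bound

The next statement improves the Ω(log n) bound of [1, Theorem 1], which also appears in [2].

**Proposition 6.** *For infinitely many n there is a rectilinear planar independent-parallel SP-graph on n vertices such that, in every rectilinear drawing, some chain of degree-two vertices has absolute spirality Ω(√n).*

*Proof.* Let Qᵣ be the path with r inner vertices, so that Σ(Qᵣ) = [−r,r]. Fix an even N ≥ 4 and put Y_N = Q_{N+1}. For j = N−2, N−4, …, 2, let Yⱼ be the parallel composition of Yⱼ₊₂ and two copies of Qⱼ₊₁. Form G from four copies of Y₂ by identifying their sources and identifying their sinks. Then G is an independent-parallel SP-graph with Θ(N²) vertices.

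The pattern (j+3, j+1, j−1) shows, by downward induction, that j+1 ∈ Σ(Yⱼ). By (F1), Σ(Y₂) therefore contains 3, 1 and −1. So three copies of Y₂ in parallel admit spirality 1, and the fourth copy admits 3. By Lemma 4, G is rectilinear planar.

Now take any rectilinear drawing of G, and choose a copy of Y₂ with an edge on the outer face. The other three copies, together with stubs of the two end edges of the chosen copy, form a shape of their parallel composition. By Lemma 3, one of the three has absolute spirality at least 2.

If Yⱼ has absolute spirality at least j, where j < N, then one of its three branches has absolute spirality at least j+2. This branch cannot be a copy of Qⱼ₊₁, so it is Yⱼ₊₂. By induction, a copy of the path Y_N has absolute spirality at least N = Ω(√n). ∎

## References

[1] W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Spirality and rectilinear planarity testing of independent-parallel SP-graphs. arXiv:2110.00548, 2021.

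[2] W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Rectilinear planarity of partial 2-trees. *J. Graph Algorithms Appl.* 27(8):679–719, 2023. arXiv:2208.12558.

[3] G. Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.

[4] G. Di Battista, G. Liotta, F. Vargiu. Spirality and optimal orthogonal drawings. *SIAM J. Comput.* 27(6):1764–1811, 1998.

[5] A. Garg, R. Tamassia. On the computational complexity of upward and rectilinear planarity testing. *SIAM J. Comput.* 31(2):601–625, 2001.

[6] X. Zhou, T. Nishizeki. Orthogonal drawings of series-parallel graphs with minimum bends. *SIAM J. Discrete Math.* 22(4):1570–1604, 2008.

[7] W. Didimo, G. Liotta, G. Ortali, M. Patrignani. Optimal orthogonal drawings of planar 3-graphs in linear time. *Proc. SODA 2020*, 806–825.

[8] J. E. Hopcroft, R. E. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2(3):135–158, 1973.

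[9] C. Gutwenger, P. Mutzel. A linear time implementation of SPQR-trees. *Proc. Graph Drawing 2000*, LNCS 1984, 77–90.

[10] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.* 16(3):421–444, 1987.
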